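\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1}~}

\title{Price Caps for Public Bads:\\ A Short Proof of the Lindahl Equivalence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of choosing a lottery over public bads. Cookson, Ebadian, Peters, and Shah proved that three solution concepts coincide in this setting: proportional fairness, Lindahl equilibrium, and criticality of the Nash product of the positive costs. We give a simpler proof of their theorem in full, including agents with zero cost. The proof rests on the observation that cost minimization is equivalent to an upper bound on each individual price. Given these caps and the requirement that every alternative has total price at least one, the other equilibrium conditions hold automatically.

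We also recover their guarantees for zero-respecting equilibria. In particular, on axes-cutting instances, a single AM--GM estimate shows both that such an equilibrium exists and that it can be chosen to maximize the Nash product on the Pareto frontier.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

When a group must choose among options that harm its members, there are several ways to say that the choice is fair. A market definition asks for personalized payments under which everyone would volunteer for the same outcome. Proportional fairness asks that no other outcome reduce costs on average, with each agent's cost measured relative to what she currently bears. A welfarist definition imposes a first-order condition on the product of the costs.

Cookson, Ebadian, Peters, and Shah~\cite{CEPS26} recently developed these ideas for lotteries over \emph{public bads}. Their main equivalence theorem~\cite[Theorem 4.3]{CEPS26} says that, suitably formulated, all three select the same lotteries. The delicate feature of this theorem is that some agents may have cost zero. Proportional fairness handles such agents by the convention $0/0=1$, while Lindahl equilibrium handles them by a tie-breaking clause. The original proof follows the two kinds of agents separately through each equilibrium condition, and does so again for the converse. This raises a question.

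\begin{quote}
\emph{Is there one reason for the equivalence that covers all agents at once? Which of the equilibrium conditions does it actually depend on?}
\end{quote}

\subsection{Our Results \& Techniques}

After recalling the definitions in Section~\ref{sec:review}, we prove the equivalence theorem in Section~\ref{sec:lindahl}. Given a lottery $x$, we form the ratios $c_i(a)/c_i(x)$ on single alternatives and extend them \emph{linearly} to bundles of arbitrary total mass. Under this extension, the convention $0/0=1$ turns into exactly the tie-breaking clause. Cost minimization then becomes a cap on each price, and the spending constraint becomes redundant. Supporting prices exist precisely when the caps on each alternative add up to at least one, which is proportional fairness.

The next two subsections derive the other headline claims of~\cite{CEPS26} in favor of Lindahl equilibria. Section~\ref{sec:positive} identifies the zero-respecting equilibria, places them in the bounded-externality core, and matches them with competitive equilibria for private bads. Section~\ref{sec:axes} proves existence and the remaining fairness guarantees on axes-cutting instances. There, one estimate takes the place of the three preparatory lemmas and five-step tangency argument in~\cite[Lemmas 4.16--4.19]{CEPS26}.

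The theorems are known, and our contribution lies in the proofs. We use no result of~\cite{CEPS26}. The equivalence theorem needs no outside result, and the existence theorem needs only compactness, the separating hyperplane theorem, and AM--GM.

\subsection{Related Work}

\myparagraph{Lindahl equilibrium.}
The equilibrium concept is due to Foley~\cite{Fol70}, and Fain, Goel, and Munagala~\cite{FGM16} relate it to Nash welfare for public goods. Tao and Zheng~\cite{TZ26} define it for public bads, without the tie-breaking clause. Tao, Xing, and Zheng~\cite{TXZ26} give a first-order characterization of negative-income equilibria in a broader model with production. Every agent has strictly negative utility in that characterization, so zero-cost agents do not arise.

\myparagraph{Private bads and Nash rationing.}
Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya~\cite{BMSY17} connect competitive allocations of private bads to critical points of the Nash product. They obtain existence by moving a contour of this product until it touches the efficient frontier. The existence theorem for axes-cutting instances is due to Mariotti and Villar~\cite{MV05}, and its proof in~\cite{CEPS26} also uses contours. Our treatment of private bads is the standard weighted-cost argument; see Br\^anzei and Sandomirskiy~\cite{BS24}.

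\myparagraph{Duality.}
Our existence proof minimizes a product over the blocking polyhedron, in the sense of Fulkerson~\cite{Ful71}, of the upward closure of the cost set. This program is used for computation in~\cite[Section 6]{CEPS26}, following Chaudhury, Kroer, Mehta, and Nan~\cite{CKMN24}, and its KKT points are shown there to be equilibria. We analyze its global optimum without multipliers, which yields Nash maximality as well. Pairing products over two dual sets in this way is familiar from the entropy splitting theorem for antiblocking corners~\cite{CKLMS90}.

\myparagraph{The original proof.}
The closest work is~\cite{CEPS26}, which contains the only earlier proof of the equivalence theorem that we know. Prices proportional to relative costs, linearity of relative costs on lotteries, and a single-alternative test bundle for zero-cost agents all appear there. We compare the two arguments after proving Theorem~\ref{thm:main}.

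\section{Review: The Public Bads Model}\label{sec:review}

All definitions in this paper agree with those of~\cite{CEPS26}.

\myparagraph{Model.}
There is a set $N=\{1,\dots,n\}$ of agents and a finite set $A$ of alternatives, and agent $i$ has cost $c_i(a)\ge 0$ for alternative $a$. A \emph{bundle} is a vector $y\in\R^A_{\ge0}$. Its cost to $i$ is $c_i(y)=\sum_a y(a)c_i(a)$, and we write $c(y)=(c_i(y))_{i\in N}$. A \emph{lottery} is a bundle of total mass one, and $\Delta(A)$ is the set of lotteries. Vectors are compared coordinatewise, and $z\gg0$ means that all coordinates of $z$ are positive.

The \emph{cost set} is the polytope $\calC=\{c(y):y\in\Delta(A)\}$. As in~\cite{CEPS26}, we assume $0\notin\calC$. The \emph{Pareto frontier} consists of the minimal elements of $\calC$. The \emph{upward closure} of $\calC$ and its restriction to $S\subseteq N$ are
\[
\calC_{\ge}=\calC+\R^N_{\ge0},
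\qquad
\calC^S_{\ge}=\{(z_i)_{i\in S}: z\in\calC_{\ge},\ z_j=0\text{ for all }j\notin S\}.
\]
Throughout, $0/0=1$ and $\alpha/0=+\infty$ for $\alpha>0$.

\begin{definition}[Proportional Fairness]
A lottery $x$ is \emph{proportionally fair} (PF) when $\sum_{i\in N}c_i(y)/c_i(x)\ge n$ for every lottery $y$.
\end{definition}

\begin{definition}[Lindahl Equilibrium]
A lottery $x$ and prices $p=(p_i)_{i\in N}$, with $p_i\in\R^A_{\ge0}$, form a \emph{Lindahl equilibrium} when three conditions hold.
\begin{enumerate}
\item \emph{Spending constraint:} Each agent $i$ has $p_i\cdot x\ge 1/n$.
\item \emph{Cost minimization:} For each agent $i$, any bundle $y$ with $p_i\cdot y\ge1/n$ satisfies $c_i(y)\ge c_i(x)$, and also satisfies $\sum_a y(a)\ge1$ in case $c_i(y)=c_i(x)=0$.
\item \emph{Profit maximization:} Each alternative $a$ has $\sum_i p_i(a)\ge1$, and equality holds when $x(a)>0$.
\end{enumerate}
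A lottery that admits such prices is a \emph{Lindahl allocation}.
\end{definition}

\begin{definition}[Critical Point]
A point $u$ of a set $Y$ is \emph{critical} for a smooth function $f$ in $Y$ when $u$ minimizes or maximizes the linear function $z\mapsto\nabla f(u)\cdot z$ over $Y$.
\end{definition}

\section{Lindahl Equilibria via Price Caps}\label{sec:lindahl}

Here is the equivalence theorem.

\begin{theorem}[{\cite[Theorem 4.3]{CEPS26}}]\label{thm:main}
Let $x$ be a lottery and let $S=\{i\in N:c_i(x)>0\}$. These three statements are equivalent.
\begin{enumerate}
\item $x$ is PF.
\item $x$ is a Lindahl allocation.
\item $(c_i(x))_{i\in S}$ is critical for $f(z)=\prod_{i\in S}z_i$ in $\calC^S_{\ge}$.
\end{enumerate}
\end{theorem}

Define the \emph{relative costs} $r_i(a)=c_i(a)/c_i(x)\in[0,+\infty]$. For a bundle $y$, let $r_i\cdot y=\sum_{a:y(a)>0}r_i(a)y(a)$. The ratio convention gives
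\begin{equation}\label{eq:linear}
r_i\cdot y=
\begin{cases}
\sum_a y(a) & \text{if } c_i(y)=c_i(x)=0,\\
c_i(y)/c_i(x) & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case every $r_i(a)$ in the sum equals $1$. The second case is linearity of $c_i$ if $c_i(x)>0$, and reads $+\infty=+\infty$ if $c_i(x)=0<c_i(y)$. This identity lets us describe all equilibrium prices.

\begin{lemma}[Price Caps]\label{lem:caps}
Nonnegative prices $p$ form a Lindahl equilibrium with $x$ if and only if
\begin{equation}\label{eq:caps}
p_i(a)\le \frac{r_i(a)}{n}\quad\text{for all } i,a,
\qquad\text{and}\qquad
\sum_{i\in N}p_i(a)\ge1\quad\text{for all } a.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, cost minimization says exactly that, for all agents $i$ and bundles $y$,
\[
p_i\cdot y\ge 1/n\quad\Longrightarrow\quad r_i\cdot y\ge1.
\]
The caps $p_i\le r_i/n$ imply this. They also follow from it: if $p_i(a)>0$, let $y$ consist of $1/(np_i(a))$ units of $a$, and if $p_i(a)=0$ there is nothing to prove. Thus cost minimization is equivalent to the caps, and every equilibrium satisfies \eqref{eq:caps}.

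Conversely, assume \eqref{eq:caps}. Since $r_i\cdot x=1$ by \eqref{eq:linear},
\[
1=\sum_a x(a)\le\sum_a x(a)\sum_i p_i(a)=\sum_i p_i\cdot x\le\sum_i\frac{r_i\cdot x}{n}=1.
\]
Both inequalities hold term by term, so every term is tight. Hence $\sum_i p_i(a)=1$ whenever $x(a)>0$, and $p_i\cdot x=1/n$ for every $i$. These supply the remaining equilibrium conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(1) $\Leftrightarrow$ (2).}
For a lottery $y$, both cases of \eqref{eq:linear} equal $c_i(y)/c_i(x)$. So $x$ is PF if and only if $\sum_i r_i(a)\ge n$ for every $a$. This holds if and only if \eqref{eq:caps} has a nonnegative solution: for one direction sum the caps, and for the other take $p_i(a)=\min\{1,r_i(a)/n\}$. Now apply Lemma~\ref{lem:caps}.

\proofstep{(1) $\Leftrightarrow$ (3).}
Let $u=(c_i(x))_{i\in S}$, where $S\ne\emptyset$ because $0\notin\calC$. Then $\nabla f(u)\cdot z$ is a positive multiple of $\sum_{i\in S}z_i/u_i$. Both $u$ and $2u$ lie in $\calC^S_{\ge}$, so $u$ does not maximize this sum. Thus $u$ is critical if and only if the sum is at least $|S|$ throughout $\calC^S_{\ge}$. After adding a term $0/0=1$ for each agent outside $S$, this says that
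\begin{equation}\label{eq:pfz}
\sum_{i\in N}\frac{z_i}{c_i(x)}\ge n
\end{equation}
for all $z\in\calC_{\ge}$ that vanish outside $S$. For all other $z\in\calC_{\ge}$, the left side is $+\infty$. Finally, the left side is nondecreasing in $z$, so \eqref{eq:pfz} holds on $\calC_{\ge}$ if and only if it holds on $\calC$, which is PF.
\end{proof}

\myparagraph{Comparison with the original proof.}
Most of the work in~\cite{CEPS26} goes into (1) $\Leftrightarrow$ (2). In one direction, that proof defines prices by three cases and checks each of the three equilibrium conditions for both kinds of agents. In the other, it proves budget exhaustion, computes minimum pain-per-buck ratios, and reaches a contradiction by averaging over the zero-cost agents. Here the kinds of agents are distinguished once, in \eqref{eq:linear}, and both directions are read off the same system \eqref{eq:caps}. Our proof of (1) $\Leftrightarrow$ (3) uses the idea of~\cite[Lemma 4.5]{CEPS26}, arranged as one chain of equivalences.

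\begin{example}[The Caps Explain the Tie-Breaking Clause]
Take the two-agent instance of~\cite{CEPS26} with $c_1=(0,0,1)$ and $c_2=(3,4,4)$, and let $x$ select the second alternative, which is dominated by the first. The caps on the first alternative are $1/2$ and $3/8$. Their sum is below one, so $x$ is not a Lindahl allocation. Without the tie-breaking clause, agent~1 would have no cap, and her price could make up the shortfall.
\qed
\end{example}

\subsection{Zero-Respecting Equilibria}\label{sec:positive}

A lottery $x$ is \emph{strictly positive} if $c(x)\gg0$. An equilibrium is \emph{zero-respecting} if $p_i(a)=0$ whenever $c_i(a)=0$. The caps show that these two restrictions are the same.

\begin{corollary}[{\cite[Theorem 4.9]{CEPS26}}]\label{cor:zero}
For a lottery $x$, these statements are equivalent.
\begin{enumerate}
\item $x$ is strictly positive and PF.
\item $x$ is part of a zero-respecting Lindahl equilibrium.
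\item $x$ is strictly positive and $c(x)$ is critical for $\prod_{i\in N}z_i$ in $\calC_{\ge}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(x,p)$ be a Lindahl equilibrium. If $c(x)\gg0$, then the cap on $p_i(a)$ is zero whenever $c_i(a)=0$. If $p$ is zero-respecting, then $p_i\cdot x>0$ forces $c_i(x)>0$ for each $i$. The rest is Theorem~\ref{thm:main}.
\end{proof}

The first fairness guarantee takes a single summation, which we repeat from~\cite{CEPS26} for completeness.

\begin{definition}[Bounded-Externality Core]
A nonempty coalition $S$ blocks $x$ if some lottery $y$ and some $\alpha\ge0$ satisfy $c_i(y)\le\alpha c_i(x)$ for $i\notin S$ and $c_i(y)\le\frac{n-(n-|S|)\alpha}{|S|}c_i(x)$ for $i\in S$, strictly for some $i\in S$. The unblocked lotteries form the \emph{bounded-externality core}.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.10]{CEPS26}}]\label{thm:be}
The bounded-externality core contains all strictly positive PF lotteries.
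\end{theorem}

\begin{proof}
Dividing the blocking inequalities by $c_i(x)>0$ and adding them would give $\sum_i c_i(y)/c_i(x)<n$.
\end{proof}

\myparagraph{Private bads.}
Let $B$ be a finite set of divisible bads with costs $c_i(b)>0$. An \emph{allocation} $x$ gives agent $i$ a share $x_i(b)\ge0$ of each bad, with $\sum_i x_i(b)=1$, at cost $c_i(x)=\sum_b x_i(b)c_i(b)$. It is a \emph{competitive equilibrium from equal incomes} (CEEI) at prices $q\in\R^B_{>0}$ if each agent $i$ holds only bads that minimize $c_i(b)/q(b)$ and earns $q\cdot x_i=1/n$.

The \emph{induced public instance} has the integral allocations as its alternatives. A lottery over them is \emph{induced by} $x$ if its expectation is $x$, in which case it has the same cost vector as $x$. Every allocation induces a lottery (assign the bads independently), so the two instances have the same cost set.

\begin{theorem}[{\cite[Theorem 4.11]{CEPS26}}]
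Let $y$ be a lottery induced by an allocation $x$ of private bads. Then $x$ is a CEEI at some prices exactly when $y$ is strictly positive and PF.
\end{theorem}

\begin{proof}
In a CEEI every agent holds some bad, so both statements imply $c(x)\gg0$. Assume this and put $\beta_i=1/(nc_i(x))$. Agent $i$ holds only bads minimizing $c_i(b)/q(b)$ if and only if, for some $\lambda_i>0$,
\[
q(b)\le\lambda_i c_i(b)\quad\text{for all $b$, with equality when }x_i(b)>0.
\]
She then earns $\lambda_i c_i(x)$, so the earning condition says $\lambda_i=\beta_i$. Hence CEEI prices exist if and only if every bad $b$ goes only to agents minimizing $\beta_i c_i(b)$, the minimum being $q(b)$. Equivalently, $x$ minimizes $\beta\cdot c(x')=\sum_b\sum_i x'_i(b)\beta_i c_i(b)$ over allocations $x'$. Since $\beta\cdot c(x)=1$, this says that $\beta\cdot z\ge1$ on $\calC$, which is PF for $y$.
\end{proof}

\subsection{Existence and Fairness on Axes-Cutting Instances}\label{sec:axes}

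Strictly positive PF lotteries need not exist in general~\cite{MV05,CEPS26}. The following condition, which every induced instance satisfies, guarantees that they do.

\begin{definition}[Axes-Cutting Instance]
An instance is \emph{axes-cutting} if each agent $i$ has an alternative $a_i$ whose cost is positive for $i$ and zero for everyone else.
\end{definition}

\begin{theorem}[{\cite{MV05}; \cite[Theorem 4.15]{CEPS26}}]\label{thm:exist}
Every axes-cutting instance has a strictly positive PF lottery whose cost vector maximizes $\prod_i z_i$ over the Pareto frontier.
\end{theorem}

\begin{proof}
The set $\calW=\{\gamma\in\R^N_{\ge0}:\gamma\cdot z\ge1\text{ for all }z\in\calC\}$ is closed, and it contains all large constant vectors because $0\notin\calC$. Its members satisfy $\gamma_i\ge1/c_i(a_i)>0$, so $\prod_i\gamma_i$ has compact sublevel sets on $\calW$. Let $\beta\gg0$ minimize this product over $\calW$, and put $u_i=1/(n\beta_i)$. We claim that
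\begin{equation}\label{eq:product}
\prod_i z_i<\prod_i u_i\qquad\text{for all }z\in\R^N_{\ge0}\setminus\calC_{\ge}.
\end{equation}
Indeed, $\calC_{\ge}$ is closed and convex, so there are $\gamma$ and $s$ with $\gamma\cdot z<s\le\gamma\cdot z'$ for all $z'\in\calC_{\ge}$. Upward closure forces $\gamma\ge0$. Hence $s>0$, and we may rescale to $s=1$. Now $\gamma\in\calW$, and AM--GM gives
\[
\prod_i\beta_i z_i\le\prod_i\gamma_i z_i\le\Bigl(\frac{\gamma\cdot z}{n}\Bigr)^n<n^{-n}=\prod_i\beta_i u_i,
\]
which proves \eqref{eq:product}.

\proofstep{Existence.}
By \eqref{eq:product}, $u\in\calC_{\ge}$, so some lottery $x$ has $c(x)\le u$. Any such $x$ satisfies $1\le\beta\cdot c(x)\le\beta\cdot u=1$, and therefore $c(x)=u$. Thus $u$ lies on the Pareto frontier and $x$ is strictly positive. As $\beta_i=1/(nc_i(x))$, the statement $\beta\in\calW$ says that $x$ is PF.

\proofstep{Maximality.}
Let $z$ lie on the Pareto frontier. Since $z\ne0$, we have $tz\notin\calC_{\ge}$ for $0<t<1$. Apply \eqref{eq:product} to $tz$ and let $t\to1$.
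\end{proof}

Two guarantees remain. Write $c_i^{\max}$ and $c_i^{\min}$ for the largest and smallest values of $c_i$ on $A$.

\begin{definition}[Strong Individual Fair Share and Completion Core]
A lottery $x$ satisfies \emph{strong individual fair share} if $c_i(x)\le\frac1n c_i^{\max}+\frac{n-1}{n}c_i^{\min}$ for each $i$. It lies in the \emph{completion core} unless some coalition $S$ and lottery $y$ satisfy
\begin{equation}\label{eq:completion}
\frac{|S|}{n}c_i(y)+\frac{n-|S|}{n}c_i^{\max}\le c_i(x)
\end{equation}
for all $i\in S$, strictly for at least one.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.22]{CEPS26}}]\label{thm:fair}
On an axes-cutting instance, a strictly positive PF lottery $x$ satisfies strong individual fair share and lies in the completion core.
\end{theorem}

\begin{proof}
Testing PF against $a_i$ gives $c_i(a_i)/c_i(x)\ge n$. So $c_i(x)\le c_i^{\max}/n$, which implies strong individual fair share. It also shows that \eqref{eq:completion} cannot be strict when $|S|<n$. A deviation by $S=N$ would give $\sum_i c_i(y)/c_i(x)<n$, contradicting PF.
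\end{proof}

Together, Corollary~\ref{cor:zero} and Theorems~\ref{thm:be}, \ref{thm:exist}, and~\ref{thm:fair} show that, on axes-cutting instances, zero-respecting Lindahl equilibria exist and lie in both cores.

\section{Discussion}\label{sec:discussion}

Besides shortening the proof, Lemma~\ref{lem:caps} determines every price system that supports a given lottery $x$. The prices of different alternatives can be chosen independently. On the support of $x$ they must equal the caps, and elsewhere they can be any nonnegative numbers within the caps that sum to at least one.

We have not revisited the axiomatic and algorithmic results of~\cite{CEPS26}. Nor does our argument settle their question of finding a natural rule that is as fair as zero-respecting equilibria on axes-cutting instances and remains fair elsewhere. The construction in Theorem~\ref{thm:exist} stops exactly at that boundary. If no alternative harms only agent $i$, then $\calW$ contains a vector with $\gamma_i=0$, and the minimum product is zero. A rule for general instances would need another way to choose the weights.

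\end{document}
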